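# One short proof of Zapletal's dynamical characterizations of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal characterized well-ordered choice, dependent choice and $\kappa$-choice in a permutation model by three properties of the underlying group action, with a separate proof for each. We obtain all three from one two-paragraph argument about choosing along a rooted tree. A ray gives dependent choice, a star gives $\kappa$-choice, and all stars together give well-ordered choice.

## 1. The theorem

We work in a universe satisfying ZFA and the axiom of choice, with set of atoms $X$. All choices are made in this ambient universe unless stated otherwise.

A *dynamical ideal* consists of a group $\Gamma$ acting on $X$ and a $\Gamma$-invariant ideal $I$ on $X$ containing all singletons. The action extends to all sets by $gA=\{gx:x\in A\}$. It commutes with forming pairs. It fixes every *pure* set, that is, every set with no atoms in its transitive closure.

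For $a\subseteq X$, let $\Gamma_a$ be the pointwise stabilizer of $a$. We say that $a$ *supports* $x$ if $\Gamma_a$ fixes $x$. The *permutation model* $W$ is defined recursively: it contains the atoms, and a set belongs to $W$ if and only if it is a subset of $W$ and has a support in $I$. The only result we quote is the classical fact that $W$ is a transitive model of ZFA containing all pure sets [J, Chapter 4].

A set $b\subseteq X$ is *closed* if it contains every atom fixed by $\Gamma_b$. The ideal is *dynamically closed* if each of its members is contained in a closed member. In that case every element of $W$ has a closed support in $I$.

Let $\kappa$ be an infinite well-ordered cardinal. The three choice principles are:

- $\mathrm{AC}_\kappa$: every family $(A_\alpha)_{\alpha<\kappa}$ of nonempty sets has a choice function.
- $\mathrm{AC}_{\mathrm{WO}}$: $\mathrm{AC}_\kappa$ holds for all $\kappa$.
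- $\mathrm{DC}$: every nonempty partial order without minimal elements has an infinite strictly descending sequence.

The three dynamical properties are:

- $I$ is *dynamically $\kappa$-complete* if for all $a\in I$ and $(c_\alpha)_{\alpha<\kappa}$ in $I$ there are $g_\alpha\in\Gamma_a$ with $\bigcup_\alpha g_\alpha c_\alpha\in I$.
- $I$ has *cofinal orbits* if for every $a\in I$ some $b\in I$ is *$a$-large*: for every $c\in I$ there is $g\in\Gamma_a$ with $gc\subseteq b$.
- $I$ is *DC-complete* if for every $(a_n)_{n<\omega}$ in $I$ there are $g_n\in\Gamma$ such that $g_0\in\Gamma_{a_0}$, each $g_{n+1}$ agrees with $g_n$ on $a_n$, and $\bigcup_n g_na_n\in I$.

**Theorem 1** (Zapletal [Z, Theorems 3.3, 4.3, 5.3]). *For every dynamical ideal:*

1. *if $I$ has cofinal orbits, then $W\models\mathrm{AC}_{\mathrm{WO}}$;*
2. *if $I$ is DC-complete, then $W\models\mathrm{DC}$;*
3. *if $I$ is dynamically $\kappa$-complete, then $W\models\mathrm{AC}_\kappa$.*

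*If $I$ is dynamically closed, all three converses hold.*

The paper [Z] does not label one result as its main theorem, so we prove all three of its equivalences. Its two further sufficient criteria, almost simplicity and stratification, are covered in the appendix.

### Previous proofs

Zapletal proves the six implications separately. His converses use well-orderings of members of $I$, which are divided into orbits, end-extended or amalgamated, depending on the principle.

Earlier, Karagila and Schilhan [KS] characterized DC for arbitrary normal filters of subgroups, assuming only DC in the ambient universe. Their converse is shorter than the one in [Z]. It applies DC to the translates of initial segments of a sequence, and then verifies two claims about conjugated subgroups.

Young and Zapletal [YZ] restate part 1 for non-archimedean Polish groups, and deduce their version from [Z]. Kihara [K] relates the criteria to Mejak's criteria for atomic toposes. In his setting, the two completeness properties express the nonemptiness of a product and of an inverse limit of coset spaces. He cites [Z] for the equivalence with choice in $W$.

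### What is new

Two ideas are taken from [KS] and [Z]: move an ambient solution into the model by group elements, and test a choice principle on orbits.

The contribution here is Theorem 2, a single statement containing all three equivalences, and its proof. The converse needs only **one orbit of a pair for each edge of a tree**. The group elements are chosen independently, one for each edge, and are then automatically coherent. This gives the following savings.

| Earlier proofs | Here |
|---|---|
| Six implications between the action and the model | Two |
| The characterization of well-orderable sets and the closure of an ideal [Z, Propositions 2.11, 2.13], with inductions along well-orderings | Not needed |
| A quotient of the set of well-orderings, end-extensions, and amalgamations [Z] | Arbitrary, unrelated enumerations |
| Witnessed sequences and a recursion making witnesses cohere [Z, Claims 4.4–4.6], or composed shifts and conjugated subgroups [KS] | The single equation $(**)$ below |

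The saving is greatest for DC. The original proof of part 1 was already short. For that part alone, the gain is the removal of the well-ordering machinery, as Section 5 shows.

## 2. Two observations on supports

**(S1)** *If $c$ supports $x$, then $gx$ depends only on $g{\restriction}c$, and $gc$ supports $gx$.*

Indeed, if $g$ and $h$ agree on $c$, then $g^{-1}h\in\Gamma_c$, so $gx=hx$. For the second assertion, take $h=kg$ with $k\in\Gamma_{gc}$. It follows by $\in$-induction that $W$ is $\Gamma$-invariant.

**(S2)** *A set $b$ supports a family $(x_j)_{j\in J}$ with pure index set if and only if it supports every $x_j$. Hence such a family of elements of $W$ belongs to $W$ if and only if its entries have a common support in $I$.*

Indeed, $g$ fixes the indices, so it sends $(x_j)_j$ to $(gx_j)_j$.

An *enumeration* of a set is a family indexed by an ordinal whose range is that set. By (S2), every enumeration of a set $c\in I$ is supported by $c$ and belongs to $W$.

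## 3. Choice along a tree

Let $T$ be a rooted tree in the graph-theoretic sense, with a pure set of vertices and root $o$. Write $s\to t$ if $t$ is a child of $s$. Every $t\ne o$ has exactly one incoming edge.

A *$T$-system* consists of nonempty sets $A_t$ for $t\in T$ and, for each edge $s\to t$, a relation $R_t\subseteq A_s\times A_t$ with domain $A_s$. A *solution* is a family of elements $x_t\in A_t$ such that $(x_s,x_t)\in R_t$ for every edge $s\to t$. These notions mean the same in $W$ as in the ambient universe. Let $\mathrm C(T)$ be the statement that every $T$-system has a solution.

Call $I$ *$T$-complete* if for every family $(a_t)_{t\in T}$ in $I$ there are $g_t\in\Gamma$ such that

$$
g_o\in\Gamma_{a_o},\qquad g_t{\restriction}a_s=g_s{\restriction}a_s\ \text{ whenever } s\to t,\qquad \bigcup_{t\in T}g_ta_t\in I. \tag{$*$}
$$

**Theorem 2.** *If $I$ is $T$-complete, then $W\models\mathrm C(T)$. The converse holds if $I$ is dynamically closed.*

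**Proof.** Suppose that $I$ is $T$-complete, and let $a\in I$ support a $T$-system in $W$. Choose an ambient solution $(x_t)$, level by level. Choose supports $a_t\in I$ of $x_t$ with $a\subseteq a_t$, and take $(g_t)$ as in $(*)$. Every $g_t$ lies in $\Gamma_a$, since $g_o$ does and the elements at adjacent vertices agree on $a$. So, by (S2), each $g_t$ preserves all the sets and relations of the system. Put $y_t=g_tx_t\in A_t$. For every edge $s\to t$, (S1) gives $g_sx_s=g_tx_s$, and therefore

$$
(y_s,y_t)=g_t(x_s,x_t)\in R_t.
$$

Thus $(y_t)$ is a solution. By (S1), the set $\bigcup_t g_ta_t\in I$ supports all its entries, so it belongs to $W$.

Conversely, suppose that $I$ is dynamically closed and $W\models\mathrm C(T)$. Given $(a_t)$ in $I$, put $H=\Gamma_{a_o}$, choose an enumeration $e_t$ of each $a_t$, and form the orbits

$$
A_t=\{he_t:h\in H\},\qquad R_t=\{(he_s,he_t):h\in H\}\quad\text{for } s\to t.
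$$

These are subsets of $W$ supported by $a_o$, and $R_t$ has domain $A_s$. So they form a $T$-system in $W$. Let $(y_t)\in W$ be a solution. Put $g_o=1$, noting that $y_o=e_o$ because $H$ fixes $e_o$. For each edge $s\to t$, choose $g_t\in H$ with $(y_s,y_t)=(g_te_s,g_te_t)$. Then $y_t=g_te_t$ at every vertex, so on every edge

$$
g_te_s=y_s=g_se_s. \tag{$**$}
$$

This says that $g_t$ and $g_s$ agree on $a_s$. Finally, let $b\in I$ be a closed support of $(y_t)$. By (S2) applied twice, $\Gamma_b$ fixes every entry of every $y_t$, that is, every atom of $\bigcup_t g_ta_t$. This union is therefore contained in $b$, and $(*)$ holds. ∎

## 4. Proof of Theorem 1

It remains to read Theorem 2 for rays and stars. The equivalences between choice principles below are standard. They are proved in ZFA, so they hold in $W$.

**The ray: part 2.** Let $T$ be $0\to1\to2\to\cdots$. Then $(*)$ is exactly the definition of DC-completeness.

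Also, $\mathrm C(T)$ is equivalent to DC. Given a nonempty partial order $P$ without minimal elements, apply $\mathrm C(T)$ with every $A_n=P$ and every $R_n=\{(p,q):q<p\}$. Conversely, given a $T$-system, apply DC to its finite partial solutions $(x_0,\dots,x_n)$, ordered by reverse inclusion. The union of an infinite strictly descending sequence is a solution.

**The star: part 3.** Let $T$ consist of a root with $\kappa$ children. Then $(*)$ says that all $g_t$ lie in $\Gamma_{a_o}$ and that $a_o\cup\bigcup_{t\ne o}g_ta_t\in I$. Since $a_o\in I$, this is dynamical $\kappa$-completeness.

Also, $\mathrm C(T)$ is equivalent to $\mathrm{AC}_\kappa$. Given nonempty sets $A_t$ for $t\ne o$, apply $\mathrm C(T)$ with $A_o=\{0\}$ and $R_t=\{0\}\times A_t$. Conversely, given a $T$-system, fix $x_o\in A_o$ and apply $\mathrm{AC}_\kappa$ to the sets $\{x:(x_o,x)\in R_t\}$.

**All stars: part 1.** By part 3, it suffices to show that $I$ has cofinal orbits if and only if it is dynamically $\kappa$-complete for every $\kappa$. If $b$ is $a$-large, move each $c_\alpha$ into $b$ by an element of $\Gamma_a$. The union is then a subset of $b$, so it lies in $I$. Conversely, given $a$, let $(c_\alpha)_{\alpha<\kappa}$ list all of $I$, with repetitions if necessary. The set $\bigcup_\alpha g_\alpha c_\alpha\in I$ supplied by completeness is $a$-large. ∎

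## 5. Remarks

**Well-ordered choice on its own.** For part 1 alone, the trees can be omitted. The following is the entire proof from (S1) and (S2).

> Let $a\in I$ support a family $(A_\alpha)\in W$ of nonempty sets, and let $b$ be $a$-large. Choose $x_\alpha\in A_\alpha$, and $g_\alpha\in\Gamma_a$ moving a support of $x_\alpha$ into $b$. Then $(g_\alpha x_\alpha)$ is a choice function supported by $b$.
>
> Conversely, fix $a\in I$, list $I$ as $(c_\alpha)$, and let $e_\alpha$ enumerate $c_\alpha$. The family of orbits $(\Gamma_ae_\alpha)$ is supported by $a$, so it has a choice function $(g_\alpha e_\alpha)\in W$, with $g_\alpha\in\Gamma_a$. A closed support $b\in I$ of this function contains every $g_\alpha c_\alpha$, so $b$ is $a$-large.

**The closure hypothesis.** It is used only in the last step of Theorem 2. Suppose the last clause of $(*)$ is replaced by "$\bigcup_t g_ta_t$ is fixed pointwise by $\Gamma_b$ for some $b\in I$". Then the same proof gives an equivalence for every dynamical ideal.

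With the original definitions, the hypothesis cannot be dropped. If $\Gamma$ is trivial, $X$ is infinite and $I$ is the ideal of finite sets, then $W$ satisfies the full axiom of choice, but all three dynamical properties fail.

## Appendix. The two sufficient criteria

These results of [Z, Section 6] are not used above. We include them to show that they too need only (S1) and (S2). The arguments are Zapletal's, with the first rephrased in terms of a kernel.

**Almost simplicity.** *Suppose that every member of $I$ is contained in some $a\in I$ with the following property: whenever $a\subseteq b\in I$, no proper normal subgroup of $\Gamma_a$ contains $\Gamma_b$. Then in $W$ every well-ordered union of well-orderable sets is well-orderable.*

*Proof.* Let such an $a$ support the given family $(B_\alpha)$. Each $B_\alpha$ has an enumeration in $W$, supported by some $b\in I$ containing $a$. The kernel of the action of $\Gamma_a$ on $B_\alpha$ is normal and contains $\Gamma_b$, so it equals $\Gamma_a$. Thus $a$ supports every element of $\bigcup_\alpha B_\alpha$. By (S2), any ambient enumeration of this union belongs to $W$. ∎

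**Stratification.** *Suppose that $I$ is an increasing union of invariant ideals $I_n$, $n<\omega$, and that for all $a,c_0,c_1,\ldots\in I_n$ there are $g_k\in\Gamma_a$ with $\bigcup_k g_kc_k\in I_{n+1}$. Then in $W$ every set is a countable union of finite sets or contains an injective image of $\omega$.*

*Proof.* Let $a\in I$ support $A\in W$, and let $A_n$ consist of the elements of $A$ with a support in $I_n$. By (S1) and (S2), the increasing sequence $(A_n)$ belongs to $W$. Its union is $A$, so we are done if every $A_n$ is finite.

Otherwise, fix $n$ with $A_n$ infinite and $a\in I_n$. For each $k$, choose an injective $k$-tuple $x_k$ from $A_n$ and a support $c_k\in I_n$ of $x_k$. With $g_k$ as in the hypothesis, $(g_kx_k)_k$ belongs to $W$, and its $k$-th term is an injective $k$-tuple from $A$. Concatenating these tuples and deleting repetitions gives an injection $\omega\to A$ in $W$. ∎

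## References

[J] T. Jech, *The Axiom of Choice*, North-Holland, 1973.

[K] T. Kihara, *Atomic toposes, choice spectra and model-theoretic stability*, arXiv:2609.21111, 2026.

[KS] A. Karagila and J. Schilhan, *Geometric condition for Dependent Choice*, Acta Math. Hungar. 172 (2024), 34–41; arXiv:2212.10261.

[YZ] J. Young and J. Zapletal, *Nonarchimedean groups and the axiom of choice*, arXiv:2606.23618, 2026.

[Z] J. Zapletal, *Dynamical ideals and the axiom of choice*, arXiv:2404.10612, 2024.
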